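\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\problem}[3]{\begin{framed}\noindent\textbf{\textsc{#1}}\par
\noindent\textbf{Input:} #2\\ \textbf{Output:} #3\end{framed}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\trw}{\mathrm{trw}}
\newcommand{\tcw}{\mathrm{tcw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\title{A Metatheorem for Dense Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temporal cliquewidth is a parameter that can be small on dense temporal graphs. Enright, Hand, Larios-Jones and Meeks, who introduced it, asked whether it admits an analogue of the metatheorem for static cliquewidth. We show that it does, with no bound on the lifetime and no decomposition in the input. Our logic extends monadic second-order logic with vertex attributes such as timestamps. It expresses temporal reachability from a chosen set, deadlines, cardinality constraints and covering by activity intervals. Every optimisation problem in this logic is solvable in polynomial time when the temporal cliquewidth is bounded, and is fixed-parameter tractable when the attributes have bounded range. We prove this for a more general parameter, temporal rank-width, which is defined using non-commutative rank. It is at most the temporal cliquewidth, exceeds the underlying treewidth by at most one, and can be computed exactly by an fpt-algorithm. Under standard assumptions, the polynomial running time cannot be made fixed-parameter tractable, and the main restrictions on the logic cannot be removed.
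\end{abstract}

\section{Introduction}

A temporal graph records the times at which each connection in a network is available. Problems on such graphs are often hard even when the underlying graph is very simple, so it is important to know which structural restrictions make whole families of problems tractable. For dense static graphs, the standard answer is the metatheorem of Courcelle, Makowsky and Rotics~\cite{CMR}: optimisation problems definable in monadic second-order logic (MSO) are fixed-parameter tractable with respect to cliquewidth. By the work of Oum and Seymour on rank-width~\cite{OS}, no decomposition needs to be supplied.

Several MSO metatheorems are known for temporal graphs. They bound the underlying treewidth together with the lifetime~\cite{ZFMN} or the temporal degree, or they bound an interval-membership width (see D\"oring et al.~\cite{DELS}), or the treewidth of the static expansion (Bui-Xuan et al.~\cite{BKMS}). Their logics can quantify over time-edges, but each hypothesis forces the underlying graph to have bounded treewidth, and hence to be sparse. Bui-Xuan et al.\ also treat dense graphs, for a first-order logic that is local in time and with a decomposition given.

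Enright, Hand, Larios-Jones and Meeks~\cite{EHLM} introduced \emph{temporal cliquewidth} (TCW) to capture dense but structured temporal graphs. They showed that \textsc{Temporal $\Delta$ Clique} is tractable given a construction of bounded width, and asked whether there is a metatheorem for this parameter. A recent survey of Meeks lists the question as open~\cite[Section~2.2]{Meeks}. The difficulty is that TCW places no restriction on the sets of times themselves. Every temporal star has TCW at most three, and exploring a temporal star is NP-hard (see~\cite{EHLM}). A useful logic must therefore say enough about time to express temporal reachability, but not enough to describe arbitrary temporal walks.

In this paper we answer the question. The answer uses a new parameter and a new logic, which can be summarised as follows.
\begin{itemize}
\item The \emph{temporal rank-width} (TRW) of a temporal graph is small if its vertices can be split recursively so that, across each cut, the adjacency matrices of all snapshots vanish on one common pair of subspaces of small codimension.
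\item A \emph{timed MSO} (TMSO) description assigns attributes, such as timestamps or intervals, to the vertices. An attribute can be guessed, computed from other attributes of the same vertex, computed by an MSO formula, or collected from incident time-edges by an additive rule.
\end{itemize}
We prove the following.
\begin{itemize}
\item TRW is at most TCW, and at most the underlying treewidth plus one. It can be constant when both of these are linear in the number of vertices. An optimal decomposition can be found by an fpt-algorithm (Section~\ref{sec:trw}).
\item On a temporal graph with $n$ vertices, lifetime $\Lambda$ and TRW $k$, a TMSO description $\Phi$ whose attributes take at most $d$ values can be optimised in time $d^{f(k,|\Phi|)}(n\Lambda)^{O(1)}$. This is our main result, Theorem~\ref{thm:main} (Section~\ref{sec:meta}).
\item Consequently, MSO with arbitrary predicates on the time sets of edges is in FPT with respect to TCW. If we add temporal reachability and cardinality constraints, it is in XP. This covers temporal separators, temporal reachability dominating sets and reachability minimisation by vertex deletion. The main theorem also covers timeline covers (Section~\ref{sec:app}).
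\item XP cannot be improved to FPT unless FPT $=$ W[1], and three natural extensions of the logic are NP-hard at constant width. Moreover, the circuits on which our algorithm rests exist only when TRW is bounded (Section~\ref{sec:limits}).
\end{itemize}

The central step is to show that, although unboundedly many different time sets may cross a cut, the effect of one side on the other can be summarised by boundedly many attribute values, consistently over the whole decomposition. Several other ingredients come from earlier work. Kant\'e and Rao~\cite{KR} defined rank-width for edge-coloured graphs with a fixed finite set of colours; here the number of colours is unbounded. Evaluating MSO in semirings is due to Courcelle and Mosbah~\cite{CM}, and compiling such queries into circuits appears in~\cite{ABS,Tor}. Allowing only one free variable in numerical conditions follows Grohe and Schweikardt~\cite{GS}. Storing arrival times in a dynamic program is familiar from algorithms for individual problems on bounded treewidth~\cite{AF,FMNRZ,KL}.

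After fixing notation below, we take the four groups of results in turn.

\subsection{Notation and definitions}

We write $[m]=\{1,\dots,m\}$. A \emph{temporal graph} $\G=(G,\lambda)$ has an underlying graph $G=(V,E)$ with $n\ge2$ vertices, and a non-empty set $\lambda(uv)\subseteq[\Lambda]$ of active times for each edge. We put $\lambda(uv)=\emptyset$ for non-edges. A \emph{time-edge} is a pair $(uv,t)$ with $t\in\lambda(uv)$, and $M_t$ is the adjacency matrix of the \emph{snapshot} formed by the edges active at time $t$. A \emph{window} is any set $W\subseteq[\Lambda]$, and $E_W$ is the set of edges active at some time in $W$. A temporal path is \emph{strict} if its times increase, and \emph{non-strict} if they do not decrease. Polynomial time means polynomial in $n$ and $\Lambda$. MSO always means the logic that quantifies over vertices and vertex sets.

A vertex is \emph{complete} to a set $Q$ at time $t$ if it is adjacent to all of $Q$ at that time. It is \emph{mixed} on $Q$ at time $t$ if it is adjacent to some but not all of $Q$.

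The \emph{temporal cliquewidth} $\tcw(\G)$ is the least number of labels with which $\G$ can be built from single labelled vertices by taking disjoint unions, renaming labels, and joining two label classes completely at one common set of times~\cite{EHLM}.

A \emph{layout} is a rooted tree $\T$ whose leaves are the vertices of $\G$ and whose other nodes each have two children. We write $V_p$ for the set of leaves in the subtree rooted at $p$. An \emph{arc} $e=(p,q)$ is an ordered pair of adjacent nodes. Deleting the tree edge $pq$ splits $V$ into the set $A_e$ on the side of $p$ and the set $B_e$ on the side of $q$. The \emph{predecessors} of $(p,q)$ are the arcs $(p',p)$ with $p'\ne q$. If $p$ is not a leaf, then the sets $A_{e'}$, for $e'$ a predecessor of $e$, partition $A_e$. The predecessor relation is acyclic.

\section{Temporal Rank-width}\label{sec:trw}

We first recall the static parameter. A graph has \emph{rank-width} at most $k$ if it has a layout in which, for each node $p$, the adjacency matrix between $V_p$ and $V\setminus V_p$ has rank at most $k$ over $\mathrm{GF}(2)$~\cite{OS}. The rank of a matrix $M$ is the least total codimension of two subspaces $K$ and $N$ such that $a^{\top}Mb=0$ for all $a\in K$ and $b\in N$. For temporal graphs, we ask that one pair of subspaces works for every snapshot.

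We work over $\F=\mathrm{GF}(3)$, because Lemma~\ref{lem:parts} needs odd characteristic. For $X\subseteq V$, let $\F^X$ be the subspace of $\F^V$ consisting of the vectors supported on $X$. Let $\chi_x$ be the unit vector at $x$.

\begin{definition}[Temporal Rank-width]
A \emph{null pair} for $X\subseteq V$ is a pair of subspaces $K\le\F^X$ and $N\le\F^{V\setminus X}$ such that $a^{\top}M_tb=0$ for all $a\in K$, $b\in N$ and $t\in[\Lambda]$. It is \emph{optimal} if it maximises $\dim K+\dim N$, and we then set
\[
\rho(X)=n-\dim K-\dim N .
\]
The \emph{width} of a layout is $\max_p\rho(V_p)$. The \emph{temporal rank-width} $\trw(\G)$ is the least width of a layout.
\end{definition}

Thus $\rho(X)$ is the codimension of $K$ in $\F^X$ plus that of $N$ in $\F^{V\setminus X}$. In algebraic language, it is the non-commutative rank of the space spanned by the matrices $M_t[X,V\setminus X]$~\cite{FR}. If all edges have the same times, we recover rank-width over $\F$.

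We now compare TRW with existing parameters. Let $\G^+$ be obtained from $\G$ by appending one new timestep for each distinct time set $L$ of an edge, at which exactly the edges with $\lambda(uv)=L$ are active. Any set of edges defined by a property of their time sets has the form $E_W$ in $\G^+$.

\begin{prop}\label{prop:compare}
Every temporal graph satisfies
\[
\trw(\G)\le\trw(\G^+)\le\min\{\tcw(\G),\ \tw(G)+1\}.
\]
For each $n\ge2$ there is a temporal graph on $K_n$ with $\trw(\G)\le2$ and $\tcw(\G)\ge n/2$.
\end{prop}

\begin{proof}
The first inequality holds because a null pair in $\G^+$ is a null pair in $\G$.

The unions in a construction with $k$ labels form a layout. Let $V_p$ be the vertex set of an operand of a union. No edge leaving $V_p$ has yet been created, and two vertices $x,x'\in V_p$ that share a label at this point are treated identically afterwards. Hence $\lambda(xy)=\lambda(x'y)$ for all $y\notin V_p$, and the same holds in $\G^+$. Let $K$ be spanned by the vectors $\chi_x-\chi_{x'}$ for all such pairs, and let $N=\F^{V\setminus V_p}$. This null pair shows that $\rho(V_p)\le k$.

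Next take a rooted tree decomposition of $G$ of minimum width. By duplicating bags, assume that each node has at most two children and that each vertex is assigned its own leaf, whose bag contains it. Deleting nodes with no assigned leaf in their subtree, and suppressing nodes with one child, gives a layout. If $C$ is the bag at $p$, then every edge leaving $V_p$ has an endpoint in $C$. So $(\F^{V_p\setminus C},\F^{V\setminus(V_p\cup C)})$ is a null pair in $\G^+$, and $\rho(V_p)\le|C|$.

Finally, let $V=[n]$ and $\lambda(uv)=\{u,v\}$ for all $u\ne v$. For $a\in\F^X$ and $b\in\F^{V\setminus X}$ we have $a^{\top}M_tb=a_t\sum_yb_y+b_t\sum_xa_x$. The vectors with coordinate sum zero on each side therefore form a null pair, and $\rho(X)\le2$. In any construction, one operand of the last union has at least $n/2$ vertices. These need distinct labels, since they meet any outside vertex at distinct sets of times.
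\end{proof}

The next lemma is the standard uncrossing argument for such pairs of subspaces (compare~\cite{HH}). Its proof is valid over any field.

\begin{lemma}\label{lem:uncross}
The function $\rho$ is symmetric and submodular, and $\rho(\emptyset)=0$. If $X'\subseteq X$, and $(K,N)$ and $(K',N')$ are optimal null pairs for $X$ and $X'$ respectively, then $(K+K',N\cap N')$ is an optimal null pair for $X$.
\end{lemma}

\begin{proof}
Symmetry follows from the symmetry of each $M_t$, and $(0,\F^V)$ is a null pair for $\emptyset$. Let $(K,N)$ and $(K',N')$ be optimal for arbitrary sets $X$ and $X'$. By bilinearity, $(K+K',N\cap N')$ is a null pair for $X\cup X'$, and $(K\cap K',N+N')$ is a null pair for $X\cap X'$. The four new subspaces have the same total dimension as the four old ones, so
\[
\rho(X\cup X')+\rho(X\cap X')\le\rho(X)+\rho(X').
\]
When $X'\subseteq X$ the two sides are equal, so both new pairs are optimal.
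\end{proof}

To compute the parameter we use two results from the literature.

\begin{theorem}[Ivanyos, Qiao and Subrahmanyam~\cite{IQS}; Hamada and Hirai~\cite{HH}]\label{thm:nc}
Given a list of matrices of the same shape over a fixed finite field, one can find in deterministic polynomial time a pair of subspaces on which all the corresponding bilinear forms vanish and whose total dimension is maximum.
\end{theorem}

\begin{theorem}[Korhonen and Oum~\cite{KO}]\label{thm:ko}
Let $\rho$ be an integer-valued symmetric submodular function on the subsets of an $n$-element set, with $\rho(\emptyset)=0$. Using $2^{O(k^2)}n^{O(1)}$ time and evaluations of $\rho$, one can find a branch-decomposition of width at most $k$ or conclude that none exists.
\end{theorem}

A branch-decomposition is a layout with its root suppressed. Theorem~\ref{thm:nc} finds optimal null pairs, and so evaluates $\rho$. Lemma~\ref{lem:uncross} therefore allows us to apply Theorem~\ref{thm:ko} for increasing values of $k$, which gives the following.

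\begin{theorem}\label{thm:compute}
A layout of $\G$ of width $k=\trw(\G)$ can be found deterministically in time $2^{O(k^2)}(n\Lambda)^{O(1)}$.
\end{theorem}

We now turn null pairs into combinatorial structure. Each cut is divided into boundedly many blocks, in a way that is compatible between neighbouring cuts.

\begin{lemma}\label{lem:parts}
Given a layout of width $k$, we can compute in polynomial time, for every arc $e$, a partition $\PP_e$ of $A_e$ and a partition $\QQ_e$ of $B_e$, each with at most $3^k$ parts, such that the following hold.
\begin{enumerate}
\item[(i)] If $e'$ is a predecessor of $e$, then each part of $\PP_{e'}$ is contained in a part of $\PP_e$, and each part of $\QQ_e$ is contained in a part of $\QQ_{e'}$.
\item[(ii)] If $P\in\PP_e$, $Q\in\QQ_e$, and some vertex of $P$ is mixed on $Q$ at time $t$, then all vertices of $P$ have the same neighbours in $Q$ at time $t$.
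\end{enumerate}
\end{lemma}

\begin{proof}
We choose an optimal null pair $(K_e,N_e)$ for each $A_e$, treating every arc after its predecessors. Start with any optimal pair $(K,N)$ given by Theorem~\ref{thm:nc}. For each predecessor $e'$ in turn, replace it by $(K+K_{e'},N\cap N_{e'})$. By Lemma~\ref{lem:uncross} the pair stays optimal. At the end we have $K_{e'}\le K_e$ and $N_e\le N_{e'}$ for every predecessor $e'$.

Put $x,x'\in A_e$ in the same part if $\chi_x-\chi_{x'}\in K_e$, and put $y,y'\in B_e$ in the same part if $\chi_y-\chi_{y'}\in N_e$. Both subspaces have codimension at most $k$, so each partition has at most $3^k$ parts. The two inclusions give (i).

For (ii), suppose that $x\in P$ is adjacent at time $t$ to $y\in Q$ but not to $y'\in Q$, and let $x'\in P$. Since $(\chi_x-\chi_{x'})^{\top}M_t(\chi_y-\chi_{y'})=0$, we have
\[
M_t(x',y)-M_t(x',y')\equiv1\pmod 3 .
\]
The entries are $0$ or $1$, so $x'$ is also adjacent to $y$ and not to $y'$. As $x$ is mixed on $Q$, every vertex of $Q$ belongs to such a pair $y,y'$.
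\end{proof}

\section{Tractability with respect to Temporal Rank-width}\label{sec:meta}

In this section we define the logic and prove the metatheorem. An \emph{attribute} is a function from $V$ to a finite set. We identify attributes with values in $\{0,1\}$ with vertex sets.

\begin{definition}[TMSO Description]
A \emph{TMSO description} $\Phi$ is a list of $m$ rules. The $i$th rule defines an attribute $a_i:V\to D_i$ in one of the following ways.
\begin{enumerate}
\item \emph{Guess.} The attribute $a_i$ is chosen freely.
\item \emph{Local rule.} For a function $h$, we set $a_i(v)=h(v,a_1(v),\dots,a_{i-1}(v))$.
\item \emph{MSO rule.} Here $(D_i,\oplus,\otimes)$ is a commutative semiring, $b_1,\dots,b_r$ are earlier attributes with values in $D_i$, and $\varphi(x,X_1,\dots,X_r)$ is an MSO formula. The formula may use edge relations $E_W$ for some windows $W$, and earlier $\{0,1\}$-valued attributes as unary predicates. We set
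\[
a_i(v)=\bigoplus_{\substack{S_1,\dots,S_r\subseteq V\\ \varphi(v,S_1,\dots,S_r)}}\ \bigotimes_{j\in[r]}\ \bigotimes_{u\in S_j}b_j(u).
\]
\item \emph{Contact rule.} Here $b$ is an earlier attribute with values in a commutative monoid $(D,\odot)$, the set $D_i$ carries a commutative monoid operation $\oplus$, and $F_1,\dots,F_\Lambda:D\to D_i$ are monoid homomorphisms. We set
\[
a_i(v)=\bigoplus_{u\in V\setminus\{v\}}\ \bigoplus_{t\in\lambda(uv)}F_t(b(u)).
\]
\end{enumerate}
The description records only the kinds of the rules, their references to earlier attributes, and the formulas. The sets $D_i$, the operations, the windows and the functions $h$ and $F_t$ form the \emph{data}. These are supplied as explicit tables in the input, and may depend on $\G$.
\end{definition}

With $r=0$ and the Boolean semiring, an MSO rule simply defines the set $\{v:\varphi(v)\}$. For an example of a contact rule, let $b(u)$ be the time at which $u$ learns a message, let both monoid operations be $\min$, and let $F_t(s)$ be $t$ if $s<t$ and $\infty$ otherwise. The rule then gives the first time at which $v$ meets a neighbour who already knows the message.

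\problem{TMSO Optimisation$(\Phi)$}{A temporal graph $\G$, data for $\Phi$, and a table of costs $c:V\times D_1\times\dots\times D_m\to\mathbb{Z}\cup\{\infty\}$.}{A choice of the guessed attributes that minimises $\sum_{v\in V}c(v,a_1(v),\dots,a_m(v))$.}

Infinite costs serve as constraints. We write $d=\max\{2,|D_1|,\dots,|D_m|\}$, and $\ell$ for the number of bits needed to write any one cost.

\begin{theorem}\label{thm:main}
There is a computable function $f$ such that \textsc{TMSO Optimisation}$(\Phi)$ can be solved deterministically in time
\[
d^{f(k,|\Phi|)}\,(n\Lambda\ell)^{O(1)},\qquad\text{where }k=\trw(\G).
\]
No layout is required in the input. In particular, with respect to each of TRW, TCW and underlying treewidth, the problem is in FPT if $d$ is bounded, and in XP if $d$ is polynomial in $n$ and $\Lambda$.
\end{theorem}

Our strategy is to compute all attributes by a circuit that follows the layout, and then to optimise over the inputs of this circuit.

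\begin{definition}[Circuit on a Layout]
A \emph{circuit on} $\T$ is an acyclic network of gates, each placed at a node of $\T$ and taking values in a finite set. Each gate is either an input or a function of gates placed at the same node or at adjacent nodes. The \emph{load} of the circuit is the largest number of gates at one node. The circuit \emph{represents} an attribute $a$ if each leaf $v$ holds a designated gate with value $a(v)$.
\end{definition}

For the next three lemmas, fix a layout $\T$ of width $k$ and partitions as in Lemma~\ref{lem:parts}. We begin with the contact rule, where the bound is independent of the lifetime.

\begin{lemma}\label{lem:contact}
Suppose a circuit on $\T$ represents $b$, and $a$ is defined from $b$ by a contact rule. Then we can represent $a$ by adding at most $6\cdot3^k+1$ gates at each node.
\end{lemma}

\begin{proof}
For an arc $e=(p,q)$ and a part $Q\in\QQ_e$, let $C(e,Q)$ be the set of pairs $(x,t)$ such that $x\in A_e$ is complete to $Q$ at time $t$. For all $P\in\PP_e$ and $Q\in\QQ_e$, we place at $p$ gates with values
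\[
\alpha(e,P)=\bigodot_{x\in P}b(x),\qquad \beta(e,Q)=\bigoplus_{(x,t)\in C(e,Q)}F_t(b(x)).
\]
At most three arcs leave each node, so this uses at most $6\cdot 3^k$ gates per node. If $e$ is the arc entering a leaf $v$, then $B_e=\{v\}$ and $\beta(e,\{v\})=a(v)$. One more gate at $v$ copies this value.

It remains to compute each of these gates from nearby gates. If $p$ is a leaf, they are all functions of $b(p)$. Otherwise, by Lemma~\ref{lem:parts}(i), each $P\in\PP_e$ is a disjoint union of parts $P'\in\PP_{e'}$, where $e'$ ranges over the predecessors of $e$. So $\alpha(e,P)$ is the $\odot$-product of the corresponding values $\alpha(e',P')$.

Now fix $Q\in\QQ_e$. For a predecessor $e'$, let $Q'$ be the part of $\QQ_{e'}$ containing $Q$. Clearly $C(e',Q')\subseteq C(e,Q)$. Consider a pair $(x,t)\in C(e,Q)\setminus C(e',Q')$ with $x\in P'\in\PP_{e'}$. At time $t$, the vertex $x$ is complete to $Q$ but not to $Q'$, so it is mixed on $Q'$. By Lemma~\ref{lem:parts}(ii), every vertex of $P'$ is then complete to $Q$ but not to $Q'$ at time $t$.

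Let $W(P',Q)$ be the set of times at which all vertices of $P'$ are complete to $Q$ but not to $Q'$. We have shown that the pairs of $C(e,Q)$ with $x\in A_{e'}$ form the disjoint union of $C(e',Q')$ and the sets $P'\times W(P',Q)$ for $P'\in\PP_{e'}$. Since each $F_t$ is a homomorphism,
\[
\beta(e,Q)=\bigoplus_{e'}\Bigl(\beta(e',Q')\ \oplus\bigoplus_{P'\in\PP_{e'}}\ \bigoplus_{t\in W(P',Q)}F_t\bigl(\alpha(e',P')\bigr)\Bigr).
\]
The right-hand side is a function of gates of predecessors of $e$, which are placed at neighbours of $p$. The circuit remains acyclic because the predecessor relation is acyclic.
\end{proof}

To handle MSO rules, we first show that the relations $E_W$ have few neighbourhood classes on the same layout.

\begin{lemma}\label{lem:classes}
Let $W_1,\dots,W_g$ be windows and let $p$ be a node. Call two vertices of $V_p$ equivalent if they have the same neighbours outside $V_p$ in each $E_{W_j}$. Then there are at most $3^k2^{g3^k}$ equivalence classes.
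\end{lemma}

\begin{proof}
At the root there is one class. Otherwise, let $e$ be the arc from $p$ to its parent. For $x\in V_p$, record the part of $\PP_e$ containing $x$ and, for each $j\in[g]$ and $Q\in\QQ_e$, whether $x$ is complete to $Q$ at some time in $W_j$. There are at most $3^k2^{g3^k}$ records.

Suppose that $x$ and $x'$ have the same record, and that $x$ is adjacent to $y\in Q\in\QQ_e$ at a time $t\in W_j$. If $x$ is complete to $Q$ at time $t$, then $x'$ is complete to $Q$ at some time in $W_j$. If not, $x$ is mixed on $Q$, and $x'y$ is active at time $t$ by Lemma~\ref{lem:parts}(ii). In both cases $x'y\in E_{W_j}$. By symmetry, $x$ and $x'$ are equivalent.
\end{proof}

The next proof follows the usual automata-theoretic approach~\cite{CM,ABS}. It uses the theorem of Thatcher and Wright~\cite{TW} and Doner~\cite{Doner} that every MSO formula on labelled binary trees can be effectively translated into an equivalent deterministic bottom-up tree automaton.

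\begin{lemma}\label{lem:mso}
Suppose $a$ is defined by an MSO rule with formula $\varphi$, and a circuit on $\T$ represents all attributes used by this rule. Then we can represent $a$ by adding at each node a number of gates bounded by a computable function of $k$ and $|\varphi|$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_g$ be the windows in $\varphi$. At each node, number the classes from Lemma~\ref{lem:classes}, giving the single class at a leaf the number $1$. Let $p$ have children $p_1$ and $p_2$. Each class at a child lies in a single class at $p$. Also, for $x\in V_{p_1}$ and $y\in V_{p_2}$, whether $xy\in E_{W_j}$ depends only on the class of $x$ at $p_1$ and the class of $y$ at $p_2$. Label $p$ by the two resulting maps between class numbers and the $g$ resulting adjacency tables. These labels come from an alphabet that depends only on $k$ and $g$.

The class of a leaf at any ancestor is obtained by composing the maps along the path between them, which can be expressed in MSO. By looking at the lowest common ancestor of two leaves, we can thus define each $E_{W_j}$ in the labelled tree. Label each leaf $u$ by its unary predicates, by a vector $\sigma\in\{0,1\}^r$ recording membership in $X_1,\dots,X_r$, and by a bit $\mu$ marking whether $u$ is the vertex $x$. We obtain a deterministic automaton, computable from $k$ and $\varphi$, which accepts a tree with exactly one marked leaf if and only if $\varphi$ holds.

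Let $Z$ be its set of states, $\delta_p(z_1,z_2)$ its transition at an internal node $p$, and $\delta_u(\sigma,\mu)$ its state at a leaf $u$. Put $\omega_u(\sigma)=\bigotimes_{j:\sigma_j=1}b_j(u)$. Both $\delta_u(\sigma,\mu)$ and $\omega_u(\sigma)$ are determined by gates already present at $u$. The \emph{weight} of an assignment of vectors to a set of leaves is the $\otimes$-product of the corresponding values $\omega_u$.

Let $\In(p,z)$ be the total weight of the assignments to $V_p$ that, with no leaf marked, put $p$ in state $z$. Let $\Out(p,z)$ be the total weight of the assignments to $V\setminus V_p$ that, with no leaf outside $V_p$ marked, lead to acceptance when the state at $p$ is set to $z$. At the root, $\Out(p,z)$ is the unit of the semiring if $z$ is accepting, and its zero otherwise. Determinism and distributivity give
\begin{align*}
\In(u,z)&=\bigoplus_{\sigma:\ \delta_u(\sigma,0)=z}\omega_u(\sigma),\\
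\In(p,z)&=\bigoplus_{z_1,z_2:\ \delta_p(z_1,z_2)=z}\In(p_1,z_1)\otimes\In(p_2,z_2),\\
\Out(p_1,z_1)&=\bigoplus_{z_2\in Z}\Out\bigl(p,\delta_p(z_1,z_2)\bigr)\otimes\In(p_2,z_2),
\end{align*}
together with the symmetric identity for $p_2$. Finally,
\[
a(v)=\bigoplus_{\sigma\in\{0,1\}^r}\omega_v(\sigma)\otimes\Out\bigl(v,\delta_v(\sigma,1)\bigr).
\]
Place the gates $\In(p,\cdot)$ at $p$, and the gates $\Out(p,\cdot)$ at the parent of $p$ (or at $p$ if it is the root). Place the gate for $a(v)$ at $v$. Each identity then reads only gates at the same node or at adjacent nodes. The $\In$ gates are evaluated upwards and the $\Out$ gates downwards, so the circuit is acyclic. We have added at most $4|Z|+1$ gates per node.
\end{proof}

We can now combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an optimal layout by Theorem~\ref{thm:compute}, and partitions by Lemma~\ref{lem:parts}. Build a circuit one rule at a time. A guess adds one input gate at each leaf, and a local rule adds one computed gate at each leaf. The other rules are handled by Lemmas~\ref{lem:contact} and~\ref{lem:mso}.

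The resulting circuit represents every attribute, and its load $\gamma$ is bounded by a computable function of $k$ and $|\Phi|$. Each gate takes at most $d$ values and reads at most $4\gamma$ gates. Using the displayed identities, its function can be tabulated in time $d^{4\gamma}$ times a polynomial in $n$ and $\Lambda$ and a computable function of $k$ and $|\Phi|$.

A \emph{valuation} of a node gives a value to each of its gates, so a node has at most $d^{\gamma}$ valuations. Call a node \emph{consistent} if each of its computed gates has the value prescribed by its table. This depends only on the valuations of the node and its neighbours. As the circuit is acyclic, each choice of the guessed attributes extends in exactly one way to valuations that make all nodes consistent. The cost of a vertex is determined by the valuation of its leaf.

Let $p$ have parent $q$. For each pair of valuations of $p$ and $q$, compute the least total cost of $V_p$ over all valuations of the proper descendants of $p$ that make every node in the subtree of $p$ consistent. This is immediate at a leaf. At an internal node, we try all pairs of valuations of the two children for which $p$ is consistent, and add the two stored optima. The root is treated in the same way, with no parent. This examines at most $d^{4\gamma}$ combinations at each of the $2n-1$ nodes, and an optimal guess is recovered by backtracking.

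Since $d\ge2$, all factors depending only on $k$ and $|\Phi|$ can be absorbed into $d^{f(k,|\Phi|)}$. The claims about TCW and treewidth follow from Proposition~\ref{prop:compare}.
\end{proof}

\section{Tractability with respect to Temporal Cliquewidth}\label{sec:app}

We now apply Theorem~\ref{thm:main} to problems from the literature. We start with the direct analogue of the static metatheorem.

\begin{corollary}\label{cor:fpt}
Let $\varphi(X_1,\dots,X_r)$ be an MSO formula whose edge relations have the form $\{uv\in E:\lambda(uv)\in\mathcal{L}\}$, where membership in each family $\mathcal{L}$ can be tested in polynomial time. Given vertex weights, finding sets of minimum or maximum total weight that satisfy $\varphi$ is in FPT with respect to $\tcw(\G)+|\varphi|$. No construction is required.
\end{corollary}

\begin{proof}
Each relation has the form $E_W$ in $\G^+$, and $\trw(\G^+)\le\tcw(\G)$. Guess the $r$ sets, test $\varphi$ with a Boolean MSO rule, and give infinite cost if the test fails. Here $d=2$.
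\end{proof}

Taking $\mathcal{L}$ to consist of the sets that meet every interval of $\Delta$ consecutive times recovers the result of~\cite{EHLM} on \textsc{Temporal $\Delta$ Clique}. Corollary~\ref{cor:fpt} sees only boundedly many kinds of edge, and could also be obtained from~\cite{CMR,KR}. The following applications compare unboundedly many different times along paths or at vertices, and use the contact rule. They hold for TRW, and hence for TCW.

\subsection{Temporal Reachability}

For $S,U\subseteq V$ and a window $W$, let $\Reach(S,U,W)$ be the set of vertices reached from $S$ by a temporal path that uses only vertices of $U$ and times in $W$. Paths with no edges are allowed. We may take paths to be strict or non-strict, and we may reverse the direction of time.

\begin{lemma}\label{lem:reach}
Given attributes for $S$ and $U$, there is a fixed list of rules and constraints, with $d\le n\Lambda+2$, that has exactly one feasible guess. This guess determines at each vertex whether it lies in $\Reach(S,U,W)$ and, if so, its earliest arrival time.
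\end{lemma}

\begin{proof}
We use a chain $D$ with least element $0$ and greatest element $\infty$, regarded as a monoid under $\min$. For $t\notin W$, let $F_t$ be constantly $\infty$. Now let $t\in W$. For strict paths, take $D=\{0,1,\dots,\Lambda,\infty\}$, and let $F_t(s)$ be $t$ if $s<t$ and $\infty$ otherwise. For non-strict paths, take $D=\{0\}\cup([\Lambda]\times[n])\cup\{\infty\}$, with pairs ordered lexicographically, and let
\[
F_t(s)=\begin{cases}(t,1)&\text{if }s<(t,1),\\ (t,i+1)&\text{if }s=(t,i)\text{ and }i<n,\\ \infty&\text{otherwise.}\end{cases}
\]
In both cases $F_t$ is non-decreasing and fixes $\infty$, so it is a homomorphism. Moreover, $F_t(s)>s$ whenever $s\ne\infty$.

Guess $a:V\to D$ and apply the contact rule to it. Use infinite costs to enforce
\begin{equation}\label{eq:fix}
a(v)=\begin{cases}\infty&\text{if }v\notin U,\\ 0&\text{if }v\in S\cap U,\\ \min\{F_t(a(u)):u\in V,\ t\in\lambda(uv)\}&\text{otherwise.}\end{cases}
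\end{equation}

Consider a walk inside $U$ that starts in $S$ and uses time-edges at times $t_1,\dots,t_j$, not necessarily in increasing order. Define its \emph{value} to be $F_{t_j}(\cdots F_{t_1}(0)\cdots)$. Let $a^*(v)$ be the least value of such a walk ending at $v$, or $\infty$ if there is none. Considering the last time-edge and using monotonicity shows that $a^*$ satisfies~\eqref{eq:fix}.

Let $a$ be any solution of~\eqref{eq:fix}. Induction along walks gives $a\le a^*$. We prove $a(v)\ge a^*(v)$ by induction on the value $a(v)$. This is clear if $a(v)=\infty$ or $v\in S\cap U$. Otherwise $a(v)=F_t(a(u))$ for some time-edge $(uv,t)$, and then $a(u)<a(v)$. Hence $a(v)\ge F_t(a^*(u))\ge a^*(v)$. So $a^*$ is the only solution.

A walk of finite value is a temporal walk with times in $W$, and its value records its arrival time. It can be shortened to a temporal path that arrives no later. Conversely, a temporal path with times in $W$ has fewer than $n$ edges, so its value is finite. Thus $a^*$ records reachability and earliest arrival times. To reverse time, use the maps $F_{\Lambda+1-t}$ in place of $F_t$ for $t\in W$.
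\end{proof}

\begin{definition}[Reachability Formula]
A \emph{reachability formula} $\Psi$ consists of a list of vertex sets and an MSO sentence about them. Each set is given in the input, or is chosen freely, or is defined from earlier sets by an MSO formula, or equals $\Reach(S,U,W)$ for earlier sets $S$ and $U$. The formulas may use relations $E_W$, and all windows are given in the input.
\end{definition}

\begin{theorem}\label{thm:reach}
Let $\Psi$ be a reachability formula. Suppose that, for each of its sets, the input specifies $\ell$-bit integer vertex weights and a list of permitted cardinalities. A choice of the free sets that satisfies the sentence and the cardinality constraints, and minimises the total weight of all sets, can be found in time $(n\Lambda)^{f(\trw(\G),|\Psi|)}\ell^{O(1)}$ for a computable function $f$.
\end{theorem}

\begin{proof}
Obtain the four kinds of set by a local rule, a guess, a Boolean MSO rule and Lemma~\ref{lem:reach} respectively. To compute the size of a set, use the semiring $\{0,\dots,n\}$ with addition and multiplication truncated at $n$. Let $b_1$ be the indicator of the set, and let $\varphi$ say that $X_1$ is a singleton. The resulting MSO rule gives the size at every vertex. The sentence, the cardinality constraints and the weights can now be encoded in the costs. Apply Theorem~\ref{thm:main} with $d\le n\Lambda+2$.
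\end{proof}

By Lemma~\ref{lem:reach}, the costs may also depend on arrival times, so individual deadlines are allowed. A typical example of the theorem is the following problem of Kutner and Larios-Jones~\cite{KL}.

\problem{Temporal Reachability Dominating Set (TaRDiS)}{A temporal graph $\G$.}{A smallest set $X\subseteq V$ with $\Reach(X,V,[\Lambda])=V$.}

\begin{corollary}
For both strict and non-strict paths, the following problems are in XP with respect to TCW: \textsc{TaRDiS}; finding a minimum temporal $(s,z)$-separator; deleting the fewest vertices so that a given source set reaches at most a given number of vertices; and choosing a given number of sources to reach as many vertices as possible by a deadline. This remains true if the solution must satisfy an additional fixed MSO condition.
\end{corollary}

\begin{proof}
Each problem has one free set $X$ and one reachability set. The latter is $\Reach(X,V,W)$ in the first and last problems, and $\Reach(S,V\setminus X,[\Lambda])$ in the other two.
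\end{proof}

\subsection{Timeline Cover}

Attributes need not be single timestamps. We illustrate this with a problem of Rozenshtein, Tatti and Gionis~\cite{RTG} that does not involve paths.

\problem{MinTimelineCover}{A temporal graph $\G$.}{A non-empty interval $I(v)\subseteq[\Lambda]$ for each vertex, such that $t\in I(u)\cup I(v)$ for every time-edge $(uv,t)$ and $\sum_v(|I(v)|-1)$ is minimum.}

\begin{corollary}
\textsc{MinTimelineCover} can be solved in time $(\Lambda+1)^{f(k)}n^{O(1)}$ for a computable function $f$, where $k=\trw(\G)$.
\end{corollary}

\begin{proof}
Let $D$ be the set of intervals in $[\Lambda]$, including the empty one. Let $I\odot I'=I\cap I'$, and let $I\oplus I'$ be the smallest interval containing $I\cup I'$. Set $F_t(I)=\{t\}\setminus I$. Then $F_t(I\cap I')=F_t(I)\oplus F_t(I')$ and $F_t([\Lambda])=\emptyset$, so $F_t$ is a homomorphism from $(D,\odot)$ to $(D,\oplus)$.

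Guess $I(v)$. The contact rule gives the smallest interval $J(v)$ containing the times of all time-edges at $v$ that are not covered by their other endpoint. The guess is a cover exactly when $J(v)\subseteq I(v)$ for all $v$. Give $v$ cost $|I(v)|-1$ if $I(v)$ is non-empty and contains $J(v)$, and infinite cost otherwise. Here $d=O(\Lambda^2)$.
\end{proof}

\section{Limits of Tractability}\label{sec:limits}

We first show that the exponent in Theorem~\ref{thm:reach} must depend on the width, unless FPT $=$ W[1].

\begin{prop}
Strict \textsc{TaRDiS} is W[1]-hard with respect to TCW.
\end{prop}

\begin{proof}
Katsikarelis, Lampis and Paschos~\cite{KLP} proved that finding a smallest set of vertices within distance $r$ of every vertex of an unweighted graph, with $r$ in the input, is W[1]-hard with respect to feedback vertex number. It is therefore W[1]-hard with respect to cliquewidth. We may assume $r<n$. Make every edge active at all times in $[r]$. The TCW equals the cliquewidth, and one vertex strictly reaches another exactly when their distance is at most $r$.
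\end{proof}

Next we consider the restrictions in the logic.

\begin{prop}
Under either of the following changes, there is a fixed description for which \textsc{TMSO Optimisation} is NP-hard with $d$ polynomial and TCW at most three.
\begin{enumerate}
\item[(a)] The maps $F_t$ in a contact rule need not be homomorphisms.
\item[(b)] Formulas may test $b(x)=b(y)$ for an attribute $b$ and two vertex variables $x,y$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), take an instance $S_1,\dots,S_q$ of \textsc{Set Cover} in which every element lies in some set. Form a complete bipartite graph between vertices $x_1,\dots,x_q$ and the elements, with $\lambda(x_iy)=\{j:y\in S_j\}$ for every $i$. To build it with three labels, create all the $x_i$ with label $1$. Then add each element with label $2$, join it to label $1$, and rename it to $3$.

Guess a subset of the $x_i$, at cost one each. Let $b(x_i)=i$ if $x_i$ is chosen, and let $b$ be $0$ at all other vertices. Let $F_t(s)$ be $1$ if $s=t$ and $0$ otherwise, and let $\oplus$ be disjunction. The contact rule gives $1$ at an element exactly when a chosen set contains it. Requiring this at every element gives \textsc{Set Cover}.

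For (b), given a static graph $H$, take an edgeless temporal graph with one vertex for each incident pair $(v,e)$ of $H$. Local rules give attributes recording $v$ and $e$. With equality tests, a fixed MSO sentence says that the pairs can be coloured with three colours so that pairs sharing $v$ agree and distinct pairs sharing $e$ differ. This holds exactly when $H$ is $3$-colourable.
\end{proof}

Part (a) is in line with the hardness of \textsc{Temporal Dominating Set} at constant TCW, shown by Enright, Meeks and Moss~\cite{EMM}.

A third restriction is that $\Reach$ is applied only to sets in the list, and never to quantified variables inside a formula. With two universal vertex quantifiers around it, we could ask for a largest set whose vertices all reach each other. Deligkas et al.~\cite{DDEGST} proved this problem NP-hard at constant underlying treewidth, and hence it is NP-hard at constant TRW.

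Finally, we prove a converse to Lemma~\ref{lem:contact}. Together, the two results say that a class of temporal graphs has circuits of bounded load for all contact rules if and only if it has bounded TRW. The rank argument in the proof is due to Flanders~\cite{Flanders}.

\begin{theorem}
Let $\T$ be a layout of $\G$. Suppose that, for every finite field $D$ of characteristic three and all $w_1,\dots,w_\Lambda\in D$, the contact rule on $(D,+)$ with $F_t(s)=w_ts$ is represented by a circuit on $\T$ of load at most $\gamma$, whose inputs are the values $b(v)$ at the leaves and whose gates each take at most $|D|$ values. Then $\T$ has width at most $2\gamma$.
\end{theorem}

\begin{proof}
Fix an arc $e=(p,q)$ and a field $D$ of characteristic three with $|D|>n$. Choose the $w_t$ to maximise the rank $r$ of $H=\sum_tw_tM_t[A_e,B_e]$ over $D$. Set $b=0$ on $B_e$ and vary $b$ on $A_e$. The outputs on $B_e$ range over the row space of $H$, which has $|D|^r$ elements. They are also determined by the gates at $p$, so $r\le\gamma$.

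Let $K$ and $N$ be the left and right kernels of $H$. Suppose that $y^{\top}M_tz\ne0$ for some $y\in K$, $z\in N$ and $t$. Choose vectors $y_1,\dots,y_r$ and $z_1,\dots,z_r$ such that $(y_i^{\top}Hz_j)$ is the identity matrix, and put $y_{r+1}=y$ and $z_{r+1}=z$. The determinant of the matrix $\bigl(y_i^{\top}(H+\xi M_t[A_e,B_e])z_j\bigr)_{i,j\le r+1}$ is a polynomial in $\xi$ of degree at most $r+1\le n$. Its linear coefficient is $y^{\top}M_tz\neq 0$. It is therefore non-zero at some $\xi\in D$, contradicting the maximality of $r$. So $(K,N)$ is a null pair over $D$ of total codimension $2r$.

It remains to pass from $D$ to $\F$. By Lemma~\ref{lem:uncross} over $D$, the sum of the first components of all optimal null pairs and the intersection of their second components form an optimal pair. The automorphism $s\mapsto s^3$ of $D$ fixes every $M_t$, so it permutes the optimal pairs and preserves this one. Reduced echelon bases are unique, so those of its two subspaces have entries in $\F$. They span a null pair over $\F$ with the same dimensions. Hence $\rho(A_e)\le2r\le2\gamma$.
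\end{proof}

\section{Conclusion and Open Questions}

We have given a metatheorem for temporal cliquewidth that needs neither a bound on the lifetime nor a supplied construction, and that covers temporal reachability. It holds for temporal rank-width, which brings temporal cliquewidth and underlying treewidth under one parameter.

Three questions remain. First, our algorithm avoids computing temporal cliquewidth, and we do not know whether that parameter can be approximated within any function of its value in fpt time. Second, the exponent in Theorem~\ref{thm:main} comes from tree automata and is very large. It would be useful to know when it can be made linear in the width for reachability problems. Third, our converse concerns circuits, and is not a lower bound against all algorithms. Is there a complexity-theoretic converse, showing that TMSO is intractable on every suitably closed class of unbounded temporal rank-width?

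\end{document}
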